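\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Rel}{\mathcal{R}}

\begin{document}
\title[Blumenthal's conjecture for polynomials with simple zeros]{Blumenthal's conjecture on the maximum modulus for polynomials with simple zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture going back to Blumenthal's work of 1907 states that an entire function is determined, up to rotations and reflections, by its maximum modulus $M(r,f)$. We prove the conjecture for all polynomials with simple zeros, and more generally whenever fewer than one in seventeen of the distinct zeros are multiple. Apart from an explicit family with at most three terms, such a polynomial is determined among polynomials by the values of $M(r,f)$ on any infinite set of radii. For an arbitrary polynomial, we prove that the conjecture holds up to finitely many possibilities. We also show that, for a polynomial with simple zeros, the maximum modulus points on all but finitely many circles form a single orbit of its symmetry group.
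\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be an entire function. Its \emph{maximum modulus} and its \emph{maximum modulus set} are
\[
M(r,f):=\max_{|z|=r}|f(z)|
\qquad\text{and}\qquad
\M(f):=\{z\in\C: |f(z)|=M(|z|,f)\},
\]
and $v_f(r)$ is the number of points of $\M(f)$ of modulus $r$. The study of these objects began with Blumenthal \cite{Blu07}, who showed that $\M(f)$ is made up of analytic arcs unless $f$ is a monomial.

Put $f^\#(z):=\overline{f(\bar z)}$. We call $f$ and $g$ \emph{equivalent} if
\[
g(z)=\alpha f(\beta z)\quad\text{or}\quad g(z)=\alpha f^\#(\beta z),\qquad\text{where } |\alpha|=|\beta|=1.
\]
Equivalent functions have the same maximum modulus. The converse is Problem~2.15 in Hayman's collection \cite{HL19}.

\medskip
\noindent\textbf{Conjecture (Blumenthal).}
If $f$ and $g$ are entire and $M(r,f)=M(r,g)$ for all $r>0$, then $f$ and $g$ are equivalent.
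\medskip

The problem is already open for polynomials. Hayman, Tyler and White \cite{HTW13} settled it for polynomials with at most four non-zero terms, and we know of no later progress on the polynomial case. One obstacle is that $\M(f)$ can be very irregular. Pardo-Sim\'on and Sixsmith showed that, for polynomials, it can have discontinuities of prescribed moduli \cite{PS21}. For functions in the Eremenko--Lyubich class, they showed that it can contain any prescribed escaping sequence of points with distinct moduli, and that $v_f$ can be unbounded even when the order is finite \cite{PS26}. The last result refines the answer of Herzog and Piranian \cite{HP68} to a question of Erd\H{o}s. In the other direction, Li \cite{Li26} has proved that $v_f(r)$ never tends to infinity.

For a non-monomial polynomial $f$, let $s(f)$ be the number of its simple zeros in $\C\setminus\{0\}$, and let $t(f)$ be the number of its multiple zeros there, each counted once. Our main result proves the conjecture, in every degree, when most zeros are simple.

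\begin{theorem}\label{th:1}
Let $f$ be a non-monomial polynomial whose non-zero zeros are simple or, more generally, one with $s(f)>16\,t(f)$. If $g$ is entire and $M(r,g)=M(r,f)$ for all $r>0$, then $g$ is equivalent to $f$.
\end{theorem}

In fact, almost all of the data are redundant.

\begin{theorem}\label{th:2}
Let $f$ be a non-monomial polynomial with $s(f)>16\,t(f)$, which is not of the form $z^pq(z^\mu)$ with $\deg q\le2$. If $g$ is a polynomial and $M(r,g)=M(r,f)$ for infinitely many $r$, then $g$ is equivalent to $f$.
\end{theorem}

Our third result places no restriction on the zeros. We write a non-monomial polynomial as
\begin{equation}\label{eq:gaps}
f(z)=b_pz^p+b_{p+k}z^{p+k}+\dots+b_{n-l}z^{n-l}+b_nz^n,
\end{equation}
so that $k=k(f)$ is the gap between the two lowest exponents that occur, and $l=l(f)$ is the gap between the two highest.

\begin{theorem}\label{th:3}
For each $n$ there is a constant $C(n)$ with the following property. If $f$ is any non-monomial polynomial of degree $n$, then the entire functions with the same maximum modulus as $f$ form at most $C(n)$ equivalence classes. They form a single class if either
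\begin{enumerate}[(a)]
\item $\min\{k(f),l(f)\}=1$, or
\item $s(f)-t(f)>\frac72\min\{k(f),l(f)\}$.
\end{enumerate}
\end{theorem}

We do not prove the conjecture for all polynomials, and we do not consider transcendental $f$. By the results above, a polynomial counterexample of degree $n$ would have to satisfy $k,l\ge2$ and have at most $17n/18$ distinct non-zero zeros.

The method also determines the number of maximum modulus points. The \emph{inner degree} of a non-monomial polynomial $f$ is the largest $\mu$ such that $f(z)=z^pq(z^\mu)$ for some polynomial $q$. A \emph{symmetry} of $f$ is a rotation or reflection that fixes the origin and preserves $|f|$.

\begin{theorem}\label{th:4}
Let $f$ be a non-monomial polynomial of inner degree $\mu$ whose non-zero zeros are simple. Then, for all but finitely many $r>0$, the points of $\M(f)$ of modulus $r$ form a single orbit under the symmetries of $f$, and $v_f(r)\in\{\mu,2\mu\}$.
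\end{theorem}

For these polynomials, this improves the bound $2k$ of \cite{Li26}. It also proves, for them, the conjecture of Evdoridou, Pardo-Sim\'on and Sixsmith \cite{EPS21} that $\M(f)$ consists of either $\mu$ or $2\mu$ curves near the origin.

The proofs use the inverse branches of the rational function $zf'(z)/f(z)$. As in \cite{Li26}, a maximum modulus point $z$ is recorded by the pair $(z,\bar z)$, whose product is $r^2$. If $f$ and $g$ have the same maximum modulus, we obtain an identity $xx'=yy'$ between four inverse branches. We then compare two estimates for the algebraic curve relating $x$ to $y$, or to $y'$. The identity forces one of these curves to have high multiplicity at $(0,0)$ and $(\infty,\infty)$, which bounds its degree from above. On the other hand, the curve is tangent to a line through the origin wherever it passes through a pair of simple zeros. By B\'ezout's theorem, this bounds its degree from below, unless the curve is itself such a line.

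The second estimate is a form of the familiar bound on the degree of the logarithmic Gauss map; see \cite{Kap91,Mik00}. The description of the components of curves with separated variables by monodromy orbits is also standard; see \cite{Fri73,Pak08}.

\begin{remark}
Two elementary examples show that Theorem~\ref{th:2} needs restrictions of both the kinds we impose. First, for real $c$ and $z=re^{i\theta}$,
\[
|1+cz-z^2|^2=\Bigl(1+\frac{c^2}4\Bigr)(1+r^2)^2-\Bigl(2r\cos\theta-\frac c2(1-r^2)\Bigr)^2 .
\]
So the pairwise inequivalent quadratics $(1+c^2/4)^{-1/2}(1+cz-z^2)$, $0\le c\le1$, all have maximum modulus $1+r^2$ for $1/2\le r\le2$. Second,
\[
\tfrac14|1+\sqrt3z|^2+\tfrac34|1-z/\sqrt3|^2=1+r^2,
\]
and the two moduli are equal when $\cos\theta=-r/\sqrt3$. By the inequality of the means, $(1+\sqrt3z)(1-z/\sqrt3)^3$ has the same maximum modulus as $(1-z^2)^2$ for $r\le\sqrt3$. Hence, when multiple zeros are present, even the values of $M(r,f)$ for all small $r$ need not determine $f$.
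\end{remark}

\subsection*{Notation}
The letters $p,n,k,l$ have the meaning given in \eqref{eq:gaps}, and $d:=s+t$ is the number of distinct non-zero zeros. We write $k(f)$, $d(g)$ and so on when the polynomial needs to be specified. If $x$ is holomorphic in a disc centred on the real axis, then $x^\#(a):=\overline{x(\bar a)}$. The average of a function over a finite set is denoted by $\E$.

\section{Background to the proofs}

Let $f$ be a non-monomial polynomial, with distinct non-zero zeros $\zeta_1,\dots,\zeta_d$ of multiplicities $m_1,\dots,m_d$. Set
\[
A_f(z):=\frac{zf'(z)}{f(z)}=p+\sum_{i=1}^d\frac{m_iz}{z-\zeta_i}.
\]
This is a rational function of degree $d$ with simple poles. It takes the value $p$ at $0$, with local degree $k$, and the value $n>p$ at $\infty$, with local degree $l$. If $A_g(\beta z)\equiv A_f(z)$, then $g(\beta z)$ is a constant multiple of $f(z)$.

By Cauchy's inequalities, an entire function with the same maximum modulus as $f$ is a polynomial. It has the same $p,n,k,l$ as $f$, because
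\begin{equation}\label{eq:asymp}
\begin{aligned}
M(r,f)&=|b_p|r^p+|b_{p+k}|r^{p+k}+O(r^{p+k+1})&&\text{as } r\to0,\\
M(r,f)&=|b_n|r^n+|b_{n-l}|r^{n-l}+O(r^{n-l-1})&&\text{as } r\to\infty.
\end{aligned}
\end{equation}

The following facts are classical; compare \cite{Blu07,Hay51}.

\begin{lemma}\label{lem:arcs}
There is a finite subset of $(0,\infty)$ such that, over each complementary interval, $\M(f)$ is a disjoint union of finitely many real-analytic arcs $r\mapsto z(r)$ with $|z(r)|=r$. On each of these arcs,
\begin{equation}\label{eq:a}
A_f(z(r))=r\frac{d}{dr}\log M(r,f),
\end{equation}
and this function is not constant on any subinterval.
\end{lemma}

\begin{proof}
If $v_f(r)$ were infinite, then $f(z)f^\#(r^2/z)$ would be a non-zero constant, although it vanishes at $\zeta_1$. Hence the semialgebraic set $\{(r,z):r=|z|>0,\ z\in\M(f)\}$ has finite fibres over $r$. Outside finitely many fibres, such a set is a finite disjoint union of graphs of real-analytic functions on intervals; see \cite{BCR98}.

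Since the angular derivative of $\log|f|$ vanishes at $z(r)$, the number $A_f(z(r))$ is real. Differentiating $\log|f(z(r))|$ now gives \eqref{eq:a}. The last claim holds because $A_f$ takes each value finitely often.
\end{proof}

We now consider finitely many non-monomial polynomials $F$ at the same time. Let $Z$ be a finite set that contains $\infty$, the critical values of each $A_F$, and the numbers $p(F)$ and $n(F)$. Let $D$ be a disc, centred on the real axis, that does not meet $Z$. We write $\Omega_F$ for the set of the $d(F)$ branches of $A_F^{-1}$ on $D$, and we denote their variable by $a$. If $x\in\Omega_F$, then $x^\#\in\Omega_{F^\#}$.

The fundamental group $\Gamma$ of $\widehat\C\setminus Z$ acts on the branches by analytic continuation. It is transitive on each $\Omega_F$, and it induces the Galois group over $\C(a)$ of the field generated by the branches. All orbits below are orbits of $\Gamma$.

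For each point of $Z$, fix a path from the centre of $D$ to that point which otherwise avoids $Z$. Limits of branches are taken along these paths. For $x\in\Omega_F$, define
\[
\lambda_0(x):=\begin{cases}1/k&\text{if } x\to0\text{ as } a\to p,\\0&\text{otherwise,}\end{cases}
\qquad
\lambda_\infty(x):=\begin{cases}1/l&\text{if } x\to\infty\text{ as } a\to n,\\0&\text{otherwise.}\end{cases}
\]
Exactly $k$ branches have $\lambda_0\neq0$, and exactly $l$ have $\lambda_\infty\ne0$. So both functions have average $1/d$ on $\Omega_F$. Let $\zeta(x)$ be the limit of $x$ as $a\to\infty$. Then $\zeta$ is a bijection from $\Omega_F$ to the set of non-zero zeros of $F$, and we let $m(x)$ be the multiplicity of the zero $\zeta(x)$. We have
\begin{equation}\label{eq:local}
\begin{aligned}
\log|x|&=\lambda_0(x)\log|a-p|+O(1)&&\text{as } a\to p,\\
\log|x|&=-\lambda_\infty(x)\log|a-n|+O(1)&&\text{as } a\to n,\\
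x&=\zeta(x)\bigl(1+m(x)/a+O(a^{-2})\bigr)&&\text{as } a\to\infty.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:relation}
Suppose that $f$ is a non-monomial polynomial, that $g$ is a polynomial, and that $M(r,f)=M(r,g)$ for infinitely many $r$. Then $g$ is not a monomial, and it has the same $p$, $n$ and $d$ as $f$. For a suitable disc $D$, there are $x_0\in\Omega_f$ and $y_0\in\Omega_g$ such that each element $(x,x',y,y')$ of the orbit $\Rel$ of $(x_0,x_0^\#,y_0,y_0^\#)$ satisfies
\begin{equation}\label{eq:product}
xx'=yy',\qquad \zeta(x)\zeta(x')=\zeta(y)\zeta(y'),
\end{equation}
and
\begin{equation}\label{eq:sum}
\lambda(x)+\lambda(x')=\lambda(y)+\lambda(y')\qquad\text{for }\lambda\in\{\lambda_0,\lambda_\infty,m\}.
\end{equation}
If the maximum moduli agree for all small $r$, then we can arrange that $x_0,x_0^\#,y_0,y_0^\#$ all tend to $0$ as $a\to p$.
\end{lemma}

\begin{proof}
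Both maximum moduli are semialgebraic functions, so they agree on an interval. There the function $a(r)$ in \eqref{eq:a} is non-constant, and so $g$ is not a monomial. Over a subinterval, choose any arc $z_f(r)$ of $\M(f)$ and any arc $z_g(r)$ of $\M(g)$. Then $A_f(z_f(r))=A_g(z_g(r))=a(r)$.

Centre $D$ at a value $a(r_0)\notin Z$. For $r$ near $r_0$, we have $z_f(r)=x_0(a(r))$ and $z_g(r)=y_0(a(r))$ for some branches $x_0$ and $y_0$. Thus $x_0x_0^\#$ and $y_0y_0^\#$ both equal $r^2$ at $a(r)$. They are therefore identical, and analytic continuation gives $xx'=yy'$ throughout $\Rel$.

Some element of $\Rel$ has $x\to0$ as $a\to p(f)$. Since $p(f)\neq n(f)$, the branch $x'$ stays bounded. So $y$ or $y'$ tends to $0$, and hence $p(g)=p(f)$. In the same way, $n(g)=n(f)$. The remaining identities in \eqref{eq:product} and \eqref{eq:sum} now follow from \eqref{eq:local}. Averaging \eqref{eq:sum} over $\Rel$, with $\lambda=\lambda_0$, gives $d(f)=d(g)$.

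For the last claim, take $r_0$ small, and use a real segment as the path to $p$.
\end{proof}

By transitivity, the projection of $\Rel$ to any set of coordinates is an orbit, and its fibres all have the same size. Hence a function of these coordinates has the same average over $\Rel$ as over the projection. We write
\[
\Orb\subset\Omega_f\times\Omega_g\qquad\text{and}\qquad\Orb'\subset\Omega_f\times\Omega_{g^\#}
\]
for the projections to $(x,y)$ and to $(x,y')$. Replacing $g$ by $g^\#$ interchanges them.

\begin{definition}
Suppose that $F$ and $G$ have the same $p$, $n$ and $d$, and let $\mathcal Q\subset\Omega_F\times\Omega_G$ be an orbit. Its \emph{degree} is the integer $e:=\#\mathcal Q/d$. It is \emph{linear} if $y/x$ is constant for $(x,y)\in\mathcal Q$. We let $\pi(\mathcal Q)$ be the proportion of its pairs with $m(x)=m(y)$. Averaging over $\mathcal Q$, we set
\[
\sigma_\nu(\mathcal Q):=d\,\E\min\{\lambda_\nu(x),\lambda_\nu(y)\},\qquad j_\nu(\mathcal Q):=e\,\sigma_\nu(\mathcal Q),\qquad\text{for }\nu\in\{0,\infty\}.
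\]
\end{definition}

Thus $j_0(\mathcal Q)$ is the number of pairs in $\mathcal Q$ that tend to $(0,0)$ as $a\to p$, divided by $\max\{k(F),k(G)\}$. There is a similar description of $j_\infty$. Summing over all orbits in $\Omega_F\times\Omega_G$, we obtain
\begin{equation}\label{eq:totals}
\sum e=d,\qquad \sum j_0=\min\{k(F),k(G)\},\qquad \sum j_\infty=\min\{l(F),l(G)\}.
\end{equation}

\begin{lemma}\label{lem:linear}
In the setting of Lemma~\ref{lem:relation}, if $\Omega_f\times\Omega_g$ or $\Omega_f\times\Omega_{g^\#}$ contains a linear orbit, then $f$ and $g$ are equivalent.
\end{lemma}

\begin{proof}
We may assume that $y=\beta x$ for some $x\in\Omega_f$ and $y\in\Omega_g$. Then $A_g(\beta z)\equiv A_f(z)$, so $g(\beta z)=\alpha f(z)$ for some constant $\alpha$. By \eqref{eq:product}, the function $\log|\zeta|$ has the same average on $\Omega_f$ as on $\Omega_g$. Hence $|\beta|=1$, and comparing maximum moduli gives $|\alpha|=1$.
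\end{proof}

The next two lemmas are the estimates described in the introduction.

\begin{lemma}\label{lem:overlap}
In the setting of Lemma~\ref{lem:relation},
\[
\sigma_\nu(\Orb)+\sigma_\nu(\Orb')\ge1\qquad\text{for }\nu\in\{0,\infty\}.
\]
The inequality for $\nu=0$ is strict if $k(f)=k(g)$ and $x_0,y_0,y_0^\#$ tend to $0$ as $a\to p$.
\end{lemma}

\begin{proof}
By \eqref{eq:sum}, we have $\lambda_\nu(y)+\lambda_\nu(y')\ge\lambda_\nu(x)$. Therefore
\[
\min\{\lambda_\nu(x),\lambda_\nu(y)\}+\min\{\lambda_\nu(x),\lambda_\nu(y')\}\ge\lambda_\nu(x).
\]
Now average over $\Rel$. Under the extra hypothesis, the two sides equal $2/k$ and $1/k$ at the initial quadruple.
\end{proof}

\begin{lemma}[Tangency estimate]\label{lem:key}
Suppose that $F$ and $G$ have the same $p$, $n$ and $d$. If an orbit $\mathcal Q\subset\Omega_F\times\Omega_G$ of degree $e$ is not linear, then
\begin{equation}\label{eq:key}
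\pi(\mathcal Q)\,de+j_0^2+j_\infty^2\le2e^2,
\qquad\text{that is,}\qquad
\pi(\mathcal Q)\,d\le e\,(2-\sigma_0^2-\sigma_\infty^2).
\end{equation}
\end{lemma}

\begin{proof}
Let $(x,y)\in\mathcal Q$. Since $a\in\C(x)$, the conjugates of $y$ over $\C(x)$ are the $e$ branches paired with $x$ in $\mathcal Q$. The same holds with $x$ and $y$ interchanged. So the pairs in $\mathcal Q$ satisfy an irreducible polynomial equation $\Phi(X,Y)=0$ of degree $e$ in each variable. It defines a curve of bidegree $(e,e)$ in $\widehat\C\times\widehat\C$, whose normalisation is the Riemann surface of the pair $(x,y)$.

We claim that this curve has multiplicity $j_0$ at $(0,0)$. Its local branches there correspond to the cycles of the monodromy around $a=p$ on the pairs that tend to $(0,0)$. For a cycle of length $L$, the functions $x$ and $y$ vanish to orders $L/k(F)$ and $L/k(G)$ in the local parameter $(a-p)^{1/L}$. So this local branch has multiplicity $L/\max\{k(F),k(G)\}$, and summing over the cycles proves the claim. Similarly, the multiplicity at $(\infty,\infty)$ is $j_\infty$.

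Put
\[
\Psi:=X\Phi_X+Y\Phi_Y,
\]
which has degree at most $e$ in each variable. If $\Phi$ divided $\Psi$, then $\Psi$ would be a constant multiple of $\Phi$, and so $\Phi$ would be homogeneous. Being irreducible, it would have degree one, and $\mathcal Q$ would be linear. Hence $\Phi$ and $\Psi$, regarded as forms of bidegree $(e,e)$, have no common component. By B\'ezout's theorem on $\widehat\C\times\widehat\C$, their intersection number is $2e^2$.

At $(0,0)$, the form $\Psi$ vanishes to order at least $j_0$, so this point contributes at least $j_0^2$. In the coordinates $U=1/X$ and $V=1/Y$, the two forms become
\[
\widetilde\Phi:=U^eV^e\Phi(1/U,1/V)\qquad\text{and}\qquad 2e\widetilde\Phi-U\widetilde\Phi_U-V\widetilde\Phi_V .
\]
So $(\infty,\infty)$ contributes at least $j_\infty^2$.

Finally, suppose that $(x,y)\in\mathcal Q$ and $m(x)=m(y)=m$. Substitute the last expansion in \eqref{eq:local} into $\Phi(x,y)=0$. The first two terms give
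\[
\Phi(\zeta(x),\zeta(y))=0\qquad\text{and}\qquad m\,\Psi(\zeta(x),\zeta(y))=0 .
\]
This yields $\pi(\mathcal Q)\,de$ distinct intersection points in $(\C\setminus\{0\})^2$, and \eqref{eq:key} follows.
\end{proof}

To apply this estimate we need many pairs of equal multiplicity. We obtain them from the fact that multiplicities are positive integers.

\begin{lemma}\label{lem:simple}
In the setting of Lemma~\ref{lem:relation}, put $\tau:=t(f)/d$. Then $\pi\ge1-2\tau$ for $\Orb$, for $\Orb'$, and for the orbit of $(x_0,x_0^\#)$. Moreover, $\pi\ge1-3\tau$ for every orbit in $\Omega_f\times\Omega_g$ or in $\Omega_f\times\Omega_{g^\#}$.
\end{lemma}

\begin{proof}
The proportion of elements of $\Rel$ with $m(x)=m(x')=1$ is at least $1-2\tau$. For these, \eqref{eq:sum} forces $m(y)=m(y')=1$. This proves the first claim, and also shows that $t(g)/d\le2\tau$. So, in any orbit, the proportion of pairs that involve a multiple zero is at most $\tau+2\tau$.
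\end{proof}

\section{Proof of Theorem~\ref{th:3}}

Throughout this section, $f$ is a non-monomial polynomial, and $g$ has the same maximum modulus. We use Lemma~\ref{lem:relation} with $x_0,x_0^\#,y_0,y_0^\#$ tending to $0$ as $a\to p$. We begin with the two criteria for uniqueness.

\begin{proposition}\label{prop:criteria}
If (a) or (b) of Theorem~\ref{th:3} holds, then $g$ is equivalent to $f$.
\end{proposition}

\begin{proof}
Passing to the reciprocal polynomials $z^nf(1/z)$ and $z^ng(1/z)$ preserves $s$ and $t$, interchanges $k$ and $l$, and does not affect equality of the maximum moduli or equivalence. So we may assume that $k\le l$.

Suppose that $k=1$. By \eqref{eq:totals}, an orbit of degree $e$ has $\sigma_0\le1/e$. By Lemma~\ref{lem:overlap}, we have $\sigma_0(\Orb)+\sigma_0(\Orb')>1$. So one of these two orbits has degree one, and we may assume that it is $\Orb$. Then $y_0$ is a M\"obius transformation of $x_0$, and this transformation fixes $0$. Thus
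\[
y_0=\frac{x_0}{\alpha+\beta x_0},\qquad y_0^\#=\frac{x_0^\#}{\bar\alpha+\bar\beta x_0^\#}
\]
for some constants $\alpha\ne0$ and $\beta$. If $\beta=0$, then $\Orb$ is linear. Otherwise, \eqref{eq:product} gives $(\alpha+\beta x_0)(\bar\alpha+\bar\beta x_0^\#)=1$, and letting $a\to p$ shows that $|\alpha|=1$. Hence
\[
y_0^\#=x_0^\#(\alpha+\beta x_0)=\frac{1-\bar\alpha(\alpha+\beta x_0)}{\bar\beta}=-\frac{\bar\alpha\beta}{\bar\beta}\,x_0,
\]
and $\Orb'$ is linear. In both cases Lemma~\ref{lem:linear} applies.

Suppose next that $s-t>7k/2$. By Lemma~\ref{lem:overlap}, we may assume that $\sigma_0(\Orb)\ge1/2$. Then the degree of $\Orb$ satisfies $e\le2j_0\le2k$. If $\Orb$ were not linear, Lemmas~\ref{lem:key} and~\ref{lem:simple} would give
\[
s-t=(1-2\tau)d\le\tfrac74e\le\tfrac72k .
\]
So $\Orb$ is linear, and Lemma~\ref{lem:linear} applies again.
\end{proof}

It remains to bound the number of equivalence classes for an arbitrary $f$. In the following proof, ``boundedly many'' refers to a bound that depends only on $n$.

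\begin{proof}[Proof of Theorem~\ref{th:3}]
Let $\eta_1,\dots,\eta_d$ be the distinct non-zero zeros of $g$, with multiplicities $m_1,\dots,m_d$. Regard the orbit $\mathcal P\subset\Omega_g\times\Omega_{g^\#}$ of $(y_0,y_0^\#)$ as a regular bipartite graph. Using the bijection $\zeta$, we index the vertices on the two sides by $\eta_1,\dots,\eta_d$ and by $\bar\eta_1,\dots,\bar\eta_d$. By \eqref{eq:product}, if $(\eta_i,\bar\eta_j)$ is an edge, then $\eta_i\bar\eta_j$ belongs to the set
\[
S:=\{\zeta_u\bar\zeta_v:1\le u,v\le d\},
\]
which depends only on $f$. The \emph{type} of $g$ consists of the list $(m_i)$, the set of index pairs $(i,j)$ that are edges, and the numbers $\eta_i\bar\eta_j$ on these edges. There are boundedly many types.

The group $\Gamma$ permutes the components of the graph transitively. Each component has the same number $\mu$ of vertices on either side, and its vertices in $\Omega_g$ form a block for the action of $\Gamma$. By the Galois correspondence and L\"uroth's theorem, $A_g=R\circ P$ for rational functions $R$ and $P$ with $\deg P=\mu$, where two branches lie in the same block exactly when their images under $P$ agree. Since $A_g(0)\ne A_g(\infty)$, we can normalise so that $P(0)=0$ and $P(\infty)=\infty$. The other side of the graph gives a right factor $P_1$ of $A_{g^\#}$ with the same properties.

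The zeros in a block $B$ form the fibre $P^{-1}(w_B)$ over a simple pole $w_B\neq0,\infty$ of $R$. We claim that
\begin{equation}\label{eq:block}
\sum_{i\in B}\frac{m_iz}{z-\eta_i}=n_B\,\frac{P(z)}{P(z)-w_B},\qquad\text{where } n_B:=\sum_{i\in B}m_i .
\end{equation}
Indeed, choose a constant $c$ so that $R(w)-cw/(w-w_B)$ is regular at $w_B$. Then $cP/(P-w_B)$ has the same poles and principal parts as the left-hand side of \eqref{eq:block}, and both vanish at $0$. So they are equal, and evaluating at $\infty$ gives $c=n_B$.

\smallskip
\emph{Case 1: $P$ or $P_1$ is not a monomial.} By symmetry, we assume that $P$ is not. Let $\tilde g$ be another polynomial with the same maximum modulus and the same type, and mark the corresponding objects with a tilde. The products along edges agree, so $\tilde\eta_i/\eta_i$ has a constant value $\beta_B$ on each block $B$. By \eqref{eq:block}, $\widetilde P(\beta_Bz)$ is a constant multiple of $P(z)$.

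It follows that, for any two blocks $B$ and $C$, multiplication by $\beta_B/\beta_C$ permutes the zeros of $P$, and also its poles. Since $P$ has a zero or a pole in $\C\setminus\{0\}$, the ratio $\beta_B/\beta_C$ is a root of unity of order at most $d$. So, up to a common factor, there are boundedly many possibilities for the zeros of $\tilde g$. By Lemma~\ref{lem:linear}, each possibility accounts for at most one equivalence class. Hence the polynomials in Case~1 form boundedly many classes.

\smallskip
\emph{Case 2: $P$ and $P_1$ are both monomials.} Put $Y:=y_0^\mu$ and $Y_1:=(y_0^\#)^\mu$. These functions have the same stabiliser in $\Gamma$, namely that of the component containing $y_0$. Also, $a$ is a rational function of each of them. So $\C(Y)=\C(Y_1)$, and $Y_1$ is a M\"obius transformation of $Y$.

Both functions tend to $0$ as $a\to p$, and they have equal moduli on the real path to $p$. Hence $Y_1=Y/(\alpha+\beta Y)$ with $|\alpha|=1$. After replacing $g$ by a rotation $g(\gamma z)$, we may assume that $\alpha=1$. Then $d\log Y_1/d\log Y=Y_1/Y$, and so
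\[
\frac{d\log y'}{d\log y}=\Bigl(\frac{y'}{y}\Bigr)^\mu\qquad\text{for all }(y,y')\in\mathcal P.
\]
As $a\to\infty$, the left-hand side tends to $m(y')/m(y)$, by \eqref{eq:local}. Therefore
\[
\zeta(y)^{2\mu}=\bigl(\zeta(y)\zeta(y')\bigr)^\mu\,\frac{m(y)}{m(y')} .
\]
Since $\zeta(y)\zeta(y')\in S$, all zeros of $g$ lie in a set that depends only on $f$ and has boundedly many elements. So Case~2 also gives boundedly many classes. Together with Proposition~\ref{prop:criteria}, this proves the theorem.
\end{proof}

\section{Proof of Theorems~\ref{th:1} and~\ref{th:2}}

We now suppose that $s(f)>16\,t(f)$, that is,
\[
\tau=t(f)/d<1/17 .
\]
The gaps $k$ and $l$ may be large, and so part (b) of Theorem~\ref{th:3} need not apply. In its place we use the terms $j_0^2+j_\infty^2$ in \eqref{eq:key}, summed over all orbits.

\begin{proposition}\label{prop:transitive}
Suppose that $g$ is a polynomial, not equivalent to $f$, and that $M(r,g)=M(r,f)$ for infinitely many $r$. Then $\Gamma$ is transitive on $\Omega_F\times\Omega_G$ for each $F\in\{f,f^\#\}$ and $G\in\{g,g^\#\}$.
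\end{proposition}

\begin{proof}
By Lemma~\ref{lem:linear}, no orbit in $\Omega_f\times\Omega_g$ or $\Omega_f\times\Omega_{g^\#}$ is linear. So, by Lemmas~\ref{lem:key} and~\ref{lem:simple}, each of these orbits has degree
\begin{equation}\label{eq:lower}
e\ge\tfrac12(1-3\tau)d>\tfrac13d .
\end{equation}

By Lemma~\ref{lem:overlap}, after replacing $g$ by $g^\#$ if necessary, we have
\begin{equation}\label{eq:choice}
\sigma_0(\Orb)+\sigma_\infty(\Orb)\ge1 .
\end{equation}
Then $\sigma_0(\Orb)^2+\sigma_\infty(\Orb)^2\ge1/2$, and Lemmas~\ref{lem:key} and~\ref{lem:simple} show that $\Orb$ has degree at least $\frac23(1-2\tau)d$. Since
\[
\tfrac23(1-2\tau)+\tfrac12(1-3\tau)=\tfrac16(7-17\tau)>1,
\]
it follows from \eqref{eq:totals} and \eqref{eq:lower} that there is no room for a second orbit. Thus $\Orb=\Omega_f\times\Omega_g$. In particular $\Orb$ has degree $d$, and \eqref{eq:totals} and \eqref{eq:choice} give
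\begin{equation}\label{eq:long}
\min\{k(f),k(g)\}+\min\{l(f),l(g)\}\ge d .
\end{equation}

By \eqref{eq:lower}, there are at most two orbits in $\Omega_f\times\Omega_{g^\#}$. Suppose that there are two, of degrees $e_1$ and $e_2$. Then $e_1+e_2=d$ and $|e_1-e_2|\le3\tau d$, so
\[
2e_1^2+2e_2^2\le(1+9\tau^2)d^2 .
\]
By \eqref{eq:totals} and \eqref{eq:long}, the four numbers $j_0,j_\infty$ belonging to these orbits have sum at least $d$. So the sum of their squares is at least $d^2/4$. Adding the inequalities \eqref{eq:key} for the two orbits, we find that
\[
(1-3\tau)d^2+\tfrac14d^2\le(1+9\tau^2)d^2 .
\]
This is impossible, since $3\tau+9\tau^2<60/289<1/4$. Hence $\Gamma$ is transitive on $\Omega_f\times\Omega_{g^\#}$.

Finally, transitivity on $\Omega_F\times\Omega_G$ is equivalent to irreducibility of the curve $A_F(X)=A_G(Y)$. This property is preserved when all coefficients are conjugated, which gives the other two cases.
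\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Suppose that $g$ is not equivalent to $f$. We show that $f$ has the excluded form.

Fix $\nu\in\{0,\infty\}$, and put $u:=\lambda_\nu-1/d$, which has average zero on each set of branches. By Proposition~\ref{prop:transitive}, each of the products $u(x)u(y)$, $u(x)u(y')$, $u(x')u(y)$ and $u(x')u(y')$ has average zero over $\Rel$. So \eqref{eq:sum} gives
\[
\E\bigl(u(x)+u(x')\bigr)^2=\E\bigl(u(x)+u(x')\bigr)\bigl(u(y)+u(y')\bigr)=0 .
\]
Hence $\lambda_\nu(x)+\lambda_\nu(x')=2/d$ on all of $\Rel$, for both values of $\nu$. By \eqref{eq:local}, the algebraic function
\begin{equation}\label{eq:const}
(xx')^d\Bigl(\frac{a-n}{a-p}\Bigr)^2
\end{equation}
has no zeros or poles over $a=p$ or $a=n$. It has none elsewhere, since $x$ and $x'$ take the values $0$ and $\infty$ only over these two points. So it is constant.

Let $\mu$ be the order of the group of roots of unity $\omega$ with $A_f(\omega z)\equiv A_f(z)$. The corresponding group for $f^\#$ is the same. We claim that $\mu>d/3$.

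If the orbit of $(x_0,x_0^\#)$ is linear, then \eqref{eq:const} shows that $x_0^{2d}\in\C(a)$. So all $d$ branches in $\Omega_f$ differ by roots of unity, and $\mu\ge d$. Otherwise, by Lemmas~\ref{lem:key} and~\ref{lem:simple}, this orbit has degree $e\ge\frac12(1-2\tau)d>d/3$. By \eqref{eq:const}, the $e$ branches $x'$ paired with $x_0$ have the same $d$-th power. So they differ by roots of unity, and $\mu\ge e$. This proves the claim.

It follows that $f(z)=z^pq(z^\mu)$, where $q$ has $d/\mu<3$ distinct zeros. These are simple, since otherwise $t(f)\ge\mu>d/3$. Thus $\deg q\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
We know that $g$ is a polynomial with the same $p,n,k,l$ as $f$. By Theorem~\ref{th:2}, we may assume that $f(z)=z^pq(z^\mu)$ with $\deg q\le2$.

If $f$ has two terms, then $k=n-p$, so $g$ also has two terms. By \eqref{eq:asymp}, the corresponding coefficients have equal moduli, and so $g$ is equivalent to $f$.

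If $f$ has three terms, then $k=l=\mu$ and $n-p=2\mu$. Hence $g(z)=z^p\tilde q(z^\mu)$ for a quadratic $\tilde q$ with the same maximum modulus as $q$. Since $k(q)=1$, Proposition~\ref{prop:criteria} shows that $q$ and $\tilde q$ are equivalent. Therefore so are $f$ and $g$.
\end{proof}

\section{Proof of Theorem~\ref{th:4}}

Write $f(z)=z^pq(z^\mu)$. Away from the origin, $\M(f)$ is the preimage of $\M(q)$ under $z\mapsto z^\mu$, and symmetries of $q$ lift to symmetries of $f$. So we may assume that $p=0$ and $\mu=1$. The result is clear if $d=1$, so suppose that $d\ge2$. Then $f$ has at least three terms, and so $k<d$.

Since all zeros are simple, $\pi=1$ for every orbit. By Lemma~\ref{lem:key}, every non-linear orbit in $\Omega_f\times\Omega_f$ or $\Omega_f\times\Omega_{f^\#}$ has degree at least $d/2$, and the inequality is strict if $j_0>0$. This has two consequences.

First, since $\mu=1$, the only linear orbit in $\Omega_f\times\Omega_f$ is the diagonal. The other orbits have total degree $d-1$, so there is exactly one of them. In other words, $\Gamma$ is doubly transitive on $\Omega_f$.

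Second, suppose that $\Omega_f\times\Omega_{f^\#}$ has no linear orbit. Some orbit has $j_0>0$, by \eqref{eq:totals}, and so there is only one orbit. If instead there is a linear orbit, then $f^\#(\beta z)$ is a multiple of $f(z)$, and $|\beta|=1$ by comparing zeros. In that case, after replacing $f$ by an equivalent polynomial, we may assume that $f=f^\#$.

Now take two arcs of $\M(f)$ over one of the intervals in Lemma~\ref{lem:arcs}. Apply the proof of Lemma~\ref{lem:relation} to these arcs, with $g=f$, to obtain $x_0$, $y_0$ and $\Rel$. Put $u:=\lambda_0-1/d$, and let $V$ be the average of $u^2$ on $\Omega_f$. Then $V>0$, because $k<d$. Since $u$ sums to zero, the average of $u(x)u(y)$ over pairs of distinct elements of $\Omega_f$ is $-V/(d-1)$.

Suppose that $\Gamma$ is transitive on $\Omega_f\times\Omega_{f^\#}$. Multiply the identity $u(x)+u(x')=u(y)+u(y')$ by $u(x)$, and average over $\Rel$. This gives $\E\,u(x)u(y)=V>0$. By double transitivity, $y_0=x_0$.

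Suppose instead that $f=f^\#$, so that all four branches lie in $\Omega_f$. Write the formal sum $x_0+x_0^\#-y_0-y_0^\#$ as $\sum_{w\in\Omega_f}N_w\,w$, where $\sum N_w=0$. By \eqref{eq:sum} and double transitivity,
\[
0=\E\bigl(u(x)+u(x')-u(y)-u(y')\bigr)^2
=V\sum_wN_w^2-\frac V{d-1}\sum_{w\ne w'}N_wN_{w'}
=\frac{Vd}{d-1}\sum_wN_w^2 .
\]
So every $N_w$ is zero, and $y_0$ equals $x_0$ or $x_0^\#$.

Hence the two arcs either coincide or are interchanged by a reflection that preserves $|f|$. By analyticity, this holds over the whole interval. There is at most one such reflection, since $\mu=1$. So, outside the finite set in Lemma~\ref{lem:arcs}, each circle carries one or two points of $\M(f)$, and these form a single orbit under the symmetries of $f$. \qed

\end{document}
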